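\documentclass[11pt]{amsart}

\usepackage{amssymb,mathtools,hyperref}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{innerthm}{Theorem}
\newenvironment{introthm}[1]{\renewcommand\theinnerthm{#1}\innerthm}{\endinnerthm}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\fg}{\mathfrak{g}}
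\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\ord}{ord}

\title{Multiple zeta values of large prime level}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the dimension $d(w,p)$ of the space of motivic multiple zeta values of weight $w$ and prime level $p$, as $p$ tends to infinity. We prove that $d(w,p)/p^w$ converges to a rational number $c_w$ in every weight. We compute $c_4=19/576$ and $c_5=5/384$, continuing Goncharov's calculations in weights two and three. We then show that $c_w\sim\kappa\gamma^w$ for constants $\kappa>0$ and $0.394<\gamma<0.395$, whereas the Deligne--Goncharov bound gives $c_w\le 2^{-w}$. The proofs use L\"uck approximation to replace the group of $p$-th roots of unity by groups having subgroups of index two.
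\end{abstract}

\maketitle

\section{Introduction}

We ask how many linearly independent multiple zeta values there are in a fixed weight and a large prime level. The multiple zeta values of level $N$ and weight $w=k_1+\dots+k_r$ are the convergent sums
\[
\sum_{0<n_1<\dots<n_r}\frac{\zeta_1^{n_1}\cdots\zeta_r^{n_r}}{n_1^{k_1}\cdots n_r^{k_r}},\qquad \zeta_1,\dots,\zeta_r\in\mu_N .
\]
Their $\Q$-span $\cZ_w(N)$ is the image, under the period map, of a space $\cH_w(N)$ of motivic iterated integrals on $\mathbb G_m\setminus\mu_N$. Grothendieck's period conjecture predicts that this map is an isomorphism. We write $d(w,N)=\dim\cH_w(N)$.

Deligne and Goncharov bounded $d(w,N)$ by counting all periods of the relevant category of mixed Tate motives \cite[5.25]{DG}. For an odd prime $p$ their bound is
\begin{equation}\label{eq:DG}
d(w,p)\le\Big(\frac{p+1}{2}\Big)^w .
\end{equation}
Their bound is attained at level $1$ by Brown \cite{Brown}, at levels $2,3,4,8$ by Deligne \cite{Deligne}, and at all powers of $2$ and $3$ by Hirose \cite{Hirose}. Goncharov discovered that it is not attained at primes $p\ge5$. He related the defect in weight $w$ to the cohomology of congruence subgroups of $\GL_w(\Z)$, and he determined the part of the motivic Lie algebra with weight equal to depth for $w=2$ and $w=3$ \cite{Gon98,Gon01}. His results give
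\[
d(2,p)\sim\tfrac{5}{24}\,p^2\qquad\text{and}\qquad d(3,p)\sim\tfrac1{12}\,p^3 ;
\]
see Zhao \cite[Theorem 1]{Zhao} for the exact count in weight two. The proofs use the Voronoi complexes of $\GL_2(\Z)$ and $\GL_3(\Z)$, and Goncharov indicates that they may extend to $\GL_4(\Z)$ \cite[Section 1]{Gon01}. He also raises there the question of the asymptotics as the level grows. In general weight, we know of no previous proof that $d(w,p)/p^w$ has a limit.

\begin{introthm}{\ref{thm:limit}}
For every $w\ge1$, the limit
\[
c_w=\lim_{p\to\infty}\frac{d(w,p)}{p^w}
\]
over the primes exists and is rational. Its denominator divides $2\,|\SL_w(\F_\ell)|$ for every odd prime $\ell$.
\end{introthm}

We prove recursive upper and lower bounds for the numbers $c_w$. In weights at most five, only one rational number with an allowed denominator lies between the two bounds.

\begin{introthm}{\ref{thm:low}}
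We have
\[
c_1=\frac12,\qquad c_2=\frac5{24},\qquad c_3=\frac1{12},\qquad c_4=\frac{19}{576},\qquad c_5=\frac5{384}.
\]
\end{introthm}

In large weight, the same bounds give a pure exponential law and determine its rate to three decimal places.

\begin{introthm}{\ref{thm:growth}}
There are constants $\kappa>0$, $0<\theta<1$ and
\[
0.394<\gamma<0.395
\]
such that $c_w=\kappa\gamma^w\,(1+O(\theta^w))$.
\end{introthm}

Comparing with \eqref{eq:DG}, the proportion of the mixed Tate motivic periods of weight $w$ over $\Z[\mu_p,1/p]$ that come from $\mathbb G_m\setminus\mu_p$ tends to $2^wc_w$. This proportion decays like $(2\gamma)^w$, with $0.788<2\gamma<0.790$. For the spaces $\cZ_w(p)$ of complex numbers, our theorems give unconditional upper bounds, which are asymptotically sharp under the period conjecture.

\medskip

The proofs rest on a change of level. Up to lower order terms, $d(w,p)$ is the rank of a fixed element of $\Z[\GL_w(\Z)]$ acting on $\Q[(\Z/p\Z)^w]$. By L\"uck approximation \cite{Luck}, the limit of the normalized rank does not change if $\Z/p\Z$ is replaced by any finite abelian group $C$ of large exponent. In particular $C$, $C\times\Z/2\Z$ and $C\times(\Z/2\Z)^2$ all give the same limit. We compare these three groups by means of free Lie algebras, and obtain functional inequalities for the series $\sum c_wt^w$.

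Several ingredients come from earlier work. Goncharov \cite{Gon01} attaches Lie algebras of equivariant derivations to arbitrary abelian groups, and Enriquez \cite{Enriquez} studies cyclotomic braid Lie algebras. Words whose letters lie in one coset of a subgroup play a central role in \cite{Deligne,Hirose}. The bound on denominators combines a theorem of Farkas and Linnell \cite{FL} with Minkowski's method of varying the prime \cite{Minkowski}.

\medskip

\noindent\textbf{Future directions.} We do not determine $c_w$ exactly for $w\ge6$. Theorems~\ref{thm:low} and~\ref{thm:growth} suggest the formula
\begin{equation}\label{eq:conj}
1+\sum_{w\ge1}c_wt^w\;\overset{?}{=}\;\frac{1}{1-t/2+t^2/24},
\end{equation}
which would give $\gamma=(3+\sqrt3)/12=0.39433\ldots$. The coefficients $1/2$ and $1/24$ are the leading terms of the number of independent cyclotomic units and of the genus of $X_1(p)$. Thus \eqref{eq:conj} is an analogue, in the level, of Brown's conjecture on totally odd multiple zeta values \cite{BrownDepth}. It would also be interesting to find the second order term of $d(w,p)$.

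\medskip

\noindent\textbf{Outline.} Section~\ref{sec:prelim} recalls symbols of iterated integrals and braid Lie algebras. In Section~\ref{sec:limit} we prove that $c_w$ exists and express it through a Lie algebra $\fg(C)$. Section~\ref{sec:doubling} describes how $\fg(C)$ changes when $C$ is doubled. We apply this to weights at most five in Section~\ref{sec:low} and to large weights in Section~\ref{sec:growth}.

\section{Preliminaries}\label{sec:prelim}

All vector spaces are over $\Q$. Implied constants may depend on the weight or degree under discussion. For real power series, $f\preceq g$ means that $g-f$ has non-negative coefficients.

\subsection{Motivic values and their symbols}

Let $p$ be an odd prime and $\zeta=e^{2\pi i/p}$. Let $\cP=\bigoplus\cP_w$ be the ring of effective motivic periods of mixed Tate motives over $\Z[\zeta,1/p]$. By definition, $\cH_w(p)\subseteq\cP_w$ is spanned by the motivic iterated integrals $I^{\mathfrak m}(0;a_1,\dots,a_w;1)$ along the straight path, with $a_i\in\mu_p\cup\{0\}$. We use two facts, from \cite{DG} and \cite[Theorem 1.2]{Gon05} respectively; see also \cite[Section 2]{Glanois}.

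\begin{enumerate}
\item[(M1)] The quotient $\cA=\cP/(2\pi i)$ is a graded Hopf algebra, and $\cP\cong\cA\otimes\Q[2\pi i]$. The graded dual of $\cA$ is a free associative algebra with $(p-1)/2$ generators in each positive weight. In particular $\dim\cP_w=((p+1)/2)^w$. The space $\cA_1=\Z[\zeta,1/p]^\times\otimes\Q$ has basis $1-\zeta^a$, for $1\le a\le(p-1)/2$.
\item[(M2)] If $a_0=0,a_1,\dots,a_w,a_{w+1}=1$ are distinct, then the component in $\cA_{w-1}\otimes\cA_1$ of the coproduct of $I(0;a_1,\dots,a_w;1)\in\cA_w$ is
\[
\sum_{i=1}^w I(0;a_1,\dots,\widehat{a_i},\dots,a_w;1)\otimes\frac{a_{i+1}-a_i}{a_{i-1}-a_i}.
\]
\end{enumerate}

The \emph{symbol} is the map $\cP_w\to\cA_w\to\cA_1^{\otimes w}$ given by the iterated coproduct. Its combinatorial form makes sense for any finite abelian group $C$. We identify $\Q[C^w]$ with $\Q[C]^{\otimes w}$, and we write $[a]=(a)+(-a)\in\Q[C]$.

\begin{definition}
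Define endomorphisms $S_w$ of $\Q[C^w]$ by $S_0=1$ and
\begin{equation}\label{eq:S}
S_w(x)=\sum_{i=1}^wS_{w-1}(x^{(i)})\otimes[x_{i+1}-x_i]-\sum_{i=2}^wS_{w-1}(x^{(i)})\otimes[x_i-x_{i-1}].
\end{equation}
Here $x=(x_1,\dots,x_w)\in C^w$, we set $x_{w+1}=0$, and $x^{(i)}$ is $x$ with its $i$-th entry deleted. We call $x$ \emph{generic} if $x_1,\dots,x_{w+1}$ are distinct. All but $O(|C|^{w-1})$ tuples are generic.
\end{definition}

\begin{lemma}\label{lem:symbol}
There is an element $s_w\in\Z[\GL_w(\Z)]$ that acts on $\Q[C^w]$ as $S_w$ for every $C$. For $C=\Z/p\Z$ we have $d(w,p)=\rank S_w+O(p^{w-1})$.
\end{lemma}

\begin{proof}
Each map $x\mapsto(x^{(i)},\pm(x_i-x_{i\pm1}))$ occurring in \eqref{eq:S} is given by a matrix in $\GL_w(\Z)$. The first claim follows by induction.

By (M1), the symbol is dual to the inclusion of the words in the weight one generators. It is therefore surjective, and its kernel has dimension $((p+1)/2)^w-((p-1)/2)^w=O(p^{w-1})$. All but $O(p^{w-1})$ of the generators of $\cH_w(p)$ have the form $I^{\mathfrak m}(0;\zeta^{x_1},\dots,\zeta^{x_w};1)$ with $x$ generic. Embed $\cA_1$ in $\Q[C]$ by $1-\zeta^a\mapsto[a]$. Roots of unity vanish in $\cA_1$, so (M2) shows that the symbol of such a generator is $S_w(x)$.
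\end{proof}

\subsection{Braid Lie algebras}\label{sec:braid}

For a finite set $X$, the Drinfeld--Kohno Lie algebra $\ft(X)$ has generators $t_{xy}=t_{yx}$ of degree one, for distinct $x,y\in X$, and relations
\[
[t_{xy},t_{zv}]=0,\qquad [t_{xy},t_{xz}+t_{yz}]=0
\]
for distinct indices. We put $t_{xx}=0$. If $X'\subseteq X$, then $\ft(X')$ is a retract of $\ft(X)$; the retraction kills each generator with an index outside $X'$.

Let $L(X)$ be the free Lie algebra on letters $e_x$, $x\in X$. Adding a point $*$ to $X$ gives a semidirect product \cite{Kohno}
\begin{equation}\label{eq:kohno}
\ft(X\sqcup\{*\})=\ft(X)\ltimes L(X),\qquad e_x=t_{x*}.
\end{equation}
Here $t_{xy}$ acts by the derivation sending $e_x$ to $[e_x,e_y]$, sending $e_y$ to $[e_y,e_x]$, and killing the other letters.

By the Shirshov--Witt theorem, a graded subalgebra $\fa\subseteq L(X)$ is free on any graded complement of $[\fa,\fa]$ \cite[Chapter 2]{Reutenauer}. We also need two consequences of the Poincar\'e--Birkhoff--Witt theorem.

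\begin{lemma}\label{lem:pbw}
Let $\fa,\fb$ be subalgebras of a Lie algebra $\fl$, let $\fd=\fa\cap\fb$, and let $I$ be the augmentation ideal of $U\fl$. Then
\begin{enumerate}
\item[(a)] $U\fb\cap\fa\,U\fl=\fd\,U\fb$, and likewise $U\fb\cap U\fl\,\fa=U\fb\,\fd$;
\item[(b)] $\fa\cap I\fa=[\fa,\fa]$.
\end{enumerate}
\end{lemma}

\begin{proof}
Order a basis of $\fl$ by listing a basis of $\fd$, then a complement of $\fd$ in $\fa$, then a complement of $\fd$ in $\fb$, and then the remaining vectors. The ordered monomials in the third family form a basis of $U\fb/\fd\,U\fb$, and they form part of a basis of $U\fl/\fa\,U\fl$. This proves the first half of (a), and the antipode gives the second.

For (b), let $J$ be the augmentation ideal of $U\fa$. There is a decomposition $U\fl=U\fa\oplus B$ of right $U\fa$-modules with $B\subseteq I$. Hence $U\fa\cap I\fa=J^2$, and $\fa\cap J^2=[\fa,\fa]$.
\end{proof}

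\section{Existence of the limit}\label{sec:limit}

\subsection{Von Neumann ranks}

For a group $\Gamma$ and a matrix $s$ over $\Q[\Gamma]$, let $\rk_\Gamma(s)$ be the von Neumann dimension of the closure of the image of $s$, acting on a sum of copies of $\ell^2\Gamma$. This rank is unchanged when $\Gamma$ is enlarged, and it is multiplied by the index upon restriction to a subgroup of finite index \cite[Section 1.1]{LuckBook}. We use L\"uck's approximation theorem in its form for permutation actions.

\begin{theorem}[\cite{Luck,Farber,ES}]\label{thm:luck}
Let $s\in\Z[\Gamma]$. Let $X_1,X_2,\dots$ be finite $\Gamma$-sets such that, for each $g\neq1$, the proportion of points of $X_k$ fixed by $g$ tends to $0$. Then the rank of $s$ on $\Q[X_k]$, divided by $|X_k|$, tends to $\rk_\Gamma(s)$.
\end{theorem}

\begin{theorem}[{\cite[Theorem 1.1]{FL}}]\label{thm:FL}
Let $\ell$ be an odd prime and let $G$ be the kernel of $\GL_w(\Z_\ell)\to\GL_w(\F_\ell)$. Then $\Q[G]$ lies in a division subring of the algebra of operators affiliated to the von Neumann algebra of $G$. Consequently $\rk_G(s)$ is an integer for every matrix $s$ over $\Q[G]$.
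\end{theorem}

\begin{notation}
From now on, $C$ runs through a sequence of finite abelian groups whose exponents tend to infinity, and limits are taken along this sequence. For a fixed integer $k\ge1$ we then have $|kC|\to\infty$. Equivalently, the proportion of elements of $C$ killed by $k$ tends to $0$.
\end{notation}

\begin{theorem}\label{thm:limit}
For every $w\ge1$, the limit
\[
c_w=\lim_{p\to\infty}\frac{d(w,p)}{p^w}
\]
over the primes exists and is rational. Its denominator divides $2\,|\SL_w(\F_\ell)|$ for every odd prime $\ell$.
\end{theorem}

\begin{proof}
Let $\Gamma=\GL_w(\Z)$ and $1\ne g\in\Gamma$. Choose a non-zero row of $g-1$, and let $k$ be the greatest common divisor of its entries. This row defines a surjection $C^w\to kC$ that vanishes on the fixed points of $g$. So these have proportion at most $1/|kC|$, and Theorem~\ref{thm:luck} gives
\begin{equation}\label{eq:anyC}
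\lim\frac{\rank S_w}{|C|^w}=\rk_\Gamma(s_w).
\end{equation}
Taking $C=\Z/p\Z$ and using Lemma~\ref{lem:symbol}, we find that $c_w$ exists and equals $\rk_\Gamma(s_w)$.

The principal congruence subgroup of level $\ell$ has index $2\,|\SL_w(\F_\ell)|$ in $\Gamma$ and lies in the group $G$ of Theorem~\ref{thm:FL}. Hence $2\,|\SL_w(\F_\ell)|\,c_w$ is an integer.
\end{proof}

\begin{corollary}\label{cor:denominators}
The numbers $96\,c_3$, $23040\,c_4$ and $46080\,c_5$ are integers.
\end{corollary}

\begin{proof}
We have $|\SL_w(\F_\ell)|=\ell^{w(w-1)/2}\prod_{i=2}^w(\ell^i-1)$. For $w=3,4,5$, the numbers $2\,|\SL_w(\F_3)|$ are
\[
2^5\cdot3^3\cdot13,\qquad 2^9\cdot3^6\cdot5\cdot13,\qquad 2^{10}\cdot3^{10}\cdot5\cdot11^2\cdot13 .
\]
The $3$-parts of $|\SL_w(\F_5)|$ are $3$, $9$ and $9$. Neither $11$ nor $13$ divides $|\SL_5(\F_7)|=7^{10}\cdot48\cdot342\cdot2400\cdot16806$. Now take greatest common divisors.
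\end{proof}

\subsection{The Lie algebra of a finite abelian group}

\begin{definition}
Let $\fg(C)\subseteq\ft(C)$ be the graded Lie subalgebra generated by the elements
\[
Y_a=\sum_{x\in C}t_{x,x+a},\qquad a\in C.
\]
\end{definition}

The Lie algebra $\fg(C)$ acts on $L(C)$ through \eqref{eq:kohno}, by
\begin{equation}\label{eq:action}
Y_a\cdot e_b=[e_b,\,e_{b+a}+e_{b-a}].
\end{equation}

\begin{proposition}\label{prop:Ug}
We have $\lim\dim(U\fg(C))_w/|C|^w=c_w$.
\end{proposition}

\begin{proof}
Put $X=C\setminus\{0\}$. By \eqref{eq:kohno}, the left module $U\ft(C)/U\ft(C)\ft(X)$ is the free associative algebra on the letters $e_x$, $x\in X$. On it, $t_{x0}$ acts as left multiplication by $e_x$, and $\ft(X)$ acts by derivations.

Every element of $\fg(C)$ is invariant under translation of the indices. So an element of $\fg(C)\cap\ft(X)$ is fixed by the retraction onto $\ft(C\setminus\{x\})$ for every $x\in C$. The composite of all these retractions is zero. Thus $\fg(C)\cap\ft(X)=0$, and by Lemma~\ref{lem:pbw}(a) the map $u\mapsto u\cdot1$ is injective on $U\fg(C)$.

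For $v$ in the module, write $v(x)$ for the coefficient of $e_{x_w}\cdots e_{x_1}$ in $v$. Write $[b]_a$ for the coefficient of $(a)$ in $[b]$; if $b\neq0$, this is also the coefficient of $t_{y,y+b}$ in $Y_a$. For generic $x$, the description of the action gives
\[
(Y_av)(x)=\sum_{i=1}^w[x_{i+1}-x_i]_a\,v(x^{(i)})-\sum_{i=2}^w[x_i-x_{i-1}]_a\,v(x^{(i)}).
\]
By \eqref{eq:S} and induction, $(Y_{a_w}\cdots Y_{a_1}\cdot1)(x)$ is the coefficient of $(a_1,\dots,a_w)$ in $S_w(x)$. Hence $\dim(U\fg(C))_w=\rank S_w+O(|C|^{w-1})$, and we conclude by \eqref{eq:anyC}.
\end{proof}

\section{Doubling the group}\label{sec:doubling}

Set $c(t)=1+\sum_{w\ge1}c_wt^w$ and $\wt C=C\times\Z/2\Z$. Proposition~\ref{prop:Ug} applies to the groups $\wt C$ as well as to the groups $C$. In this section we turn this observation into constraints on $c(t)$.

\begin{notation}
Let $V$ be a graded vector space depending on $C$. Its \emph{upper density} is the series $\sum_n\limsup(\dim V_n/|C|^n)\,t^n$. We say \emph{density} if all the limits exist, and we call $V$ \emph{negligible} if its density is zero. We always normalize by $|C|$. Thus $U\fg(C)$ has density $c(t)$, while $U\fg(\wt C)$ has density $c(2t)$.
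\end{notation}

\subsection{A free kernel}

\begin{definition}
Let $\fh(C)\subseteq L(C)$ be the smallest $\fg(C)$-stable Lie subalgebra containing $e_b+e_{-b}$ for all $b\in C$. Let $M(C)=\fh(C)/[\fh(C),\fh(C)]$.
\end{definition}

We write $\fg,L,\fh,M$ for the objects attached to $C$, and $\wt\fg,\wt L,\wt\fh,\wt M$ for those attached to $\wt C$. The Lie algebra $\fh$ is generated by $U\fg\cdot\fh_1$, so $M$ is generated by $M_1$ as a $\fg$-module. The involution $\sigma\colon e_b\mapsto e_{-b}$ commutes with \eqref{eq:action}, so it fixes $\fh$ pointwise.

Denote the elements $(x,0)$ and $(x,1)$ of $\wt C$ by $x$ and $x'$, and put
\[
Z_b=\sum_{x\in C}t_{x,(x+b)'}\in\ft(\wt C).
\]

\begin{proposition}\label{prop:semidirect}
The assignments $Y_a\mapsto Y_{(a,0)}$ and $e_b\mapsto Z_b$ define an embedding $\fg\ltimes L\to\ft(\wt C)$. It restricts to an isomorphism $\fg\ltimes\fh\cong\wt\fg$.
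\end{proposition}

\begin{proof}
The two cosets of $C$ in $\wt C$ give commuting copies of $\ft(C)$ in $\ft(\wt C)$, and the diagonal homomorphism sends $Y_a$ to $Y_{(a,0)}$. Let $a\neq0$ and $y=x+b$. The defining relations give
\[
[Y_{(a,0)},t_{xy'}]=\sum_\pm[t_{x,x\mp a}+t_{y',(y\pm a)'},\,t_{xy'}]=\sum_\pm[t_{xy'},\,t_{x\mp a,y'}+t_{x,(y\pm a)'}]=\sum_\pm[t_{xy'},Z_{b\pm a}].
\]
Summing over $x$ yields $[Y_{(a,0)},Z_b]=[Z_b,Z_{b+a}+Z_{b-a}]$. This agrees with \eqref{eq:action}, so we have a homomorphism $\fg\ltimes L\to\ft(\wt C)$.

Compose it with the retraction that keeps the point $0$ and all primed points. By \eqref{eq:kohno}, the target of this retraction is $\ft(C)\ltimes L$, and the composite is the inclusion. So our homomorphism is injective. Finally, $Y_{(b,1)}=Z_b+Z_{-b}$, so $\wt\fg$ is the image of the subalgebra generated by $\fg$ and the elements $e_b+e_{-b}$. This subalgebra is $\fg\ltimes\fh$.
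\end{proof}

\begin{corollary}\label{cor:m}
The space $M$ has a density $m(t)=\sum_{n\ge1}m_nt^n$, independent of the sequence of groups, and
\begin{equation}\label{eq:m}
c(2t)=\frac{c(t)}{1-m(t)} .
\end{equation}
Moreover, $m_1=1/2$ and $m_2\le1/8$.
\end{corollary}

\begin{proof}
The Lie algebra $\fh$ is free, so $U\fh$ has Hilbert series $(1-\sum\dim M_n\,t^n)^{-1}$. We also have $U\wt\fg\cong U\fh\otimes U\fg$ as graded spaces. Replace $t$ by $t/|C|$ and apply Proposition~\ref{prop:Ug} to obtain the first assertion.

Let $E^\pm$ be the eigenspaces of $\sigma$ on $L_1$. Each has density $t/2$. We have $M_1=\fh_1=E^+$ and $\fh_2\subseteq\bigwedge^2E^+\oplus\bigwedge^2E^-$. Therefore $M_2$ embeds in $\bigwedge^2E^-$, which has density $t^2/8$.
\end{proof}

\subsection{An almost free submodule}

We now double a second time, by comparing $M$ with $\wt M$. The latter has density $m(2t)$. Write $e_a$ and $e'_a$ for the two kinds of letters of $\wt L$, and write $\wt\fg=\fg\ltimes\fk$, where $\fk\cong\fh$ is the ideal given by Proposition~\ref{prop:semidirect}. The subalgebra $\fg$ acts on each kind of letter by \eqref{eq:action}. The ideal $\fk$ consists of Lie polynomials in the $Z_b$, and
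\begin{equation}\label{eq:Z}
Z_b\cdot e_a=[e_a,e'_{a+b}],\qquad Z_b\cdot e'_a=[e'_a,e_{a-b}].
\end{equation}

The unprimed and the primed letters give two inclusions $\fh\to\wt\fh$. Killing one kind of letter gives two retractions $\pi,\pi'\colon\wt L\to L$, where $\pi$ keeps the unprimed letters. Both commute with $\fg$ and kill $\fk\cdot\wt L$, by \eqref{eq:Z}. So both map $\wt\fh$ to $\fh$. It follows that $\wt M$ contains a direct sum $M\oplus M'$ of two copies of the $\fg$-module $M$, and that this sum meets $\fk\wt M$ trivially. Since $\wt M=U\fk\cdot U\fg\cdot\wt M_1$, we obtain
\begin{equation}\label{eq:generation}
\wt M=U\fk\cdot(M\oplus M')=M\oplus M'\oplus\fk\wt M .
\end{equation}
Consider the $\wt\fg$-modules
\[
F=U\fk\cdot M\subseteq\wt M\qquad\text{and}\qquad Q=\wt M/F .
\]

\begin{proposition}\label{prop:free}
The kernel of the map $U\fk\otimes M\to F$ is negligible. Hence $F$ has density $m/(1-m)$.
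\end{proposition}

The proof depends on the fact that $\fh$ is almost disjoint from most of its translates. Let $T=UL$, let $I$ be its augmentation ideal, and let $\tau_a$ be the automorphism $e_b\mapsto e_{b+a}$ of $T$.

\begin{lemma}\label{lem:translate}
For $a\in C$ and $i\ge1$, the kernel of the map $(U\fh)_i\to T/\fh T$ sending $u$ to $\tau_a(u)$ has dimension at most $i\,|C|^i/\ord(2a)$.
\end{lemma}

\begin{proof}
Put $\fd=\fh\cap\tau_a\fh$. Its elements are fixed by $\sigma$ and by $\tau_a\sigma\tau_{-a}=\tau_{2a}\sigma$, and hence by $\tau_{2a}$. The automorphism $\tau_{2a}$ permutes the non-empty words in orbits of size $\ord(2a)$. So $\dim\fd_k\le|C|^k/\ord(2a)$ for all $k\geq 1$. By Lemma~\ref{lem:pbw}(a), the map $\tau_a$ embeds the kernel in $(\fd T)_i=\sum_{k=1}^i\fd_kT_{i-k}$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:free}]
Define a linear map $\Pi\colon U\wt L\to I\otimes I$ as follows. A word consisting of a non-empty primed word $v'$ followed by a non-empty unprimed word $v$ is sent to $v'\otimes v$, with the primes erased. All other words are sent to zero. For $f,g\in\wt\fh$, considering where such a word can be cut in two gives
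\[
\Pi(fg)=(\pi'(f)\otimes1)\,\Pi(g)+\pi'(f)\otimes\pi(g)+\Pi(f)\,(1\otimes\pi(g)).
\]
This lies in $\fh T\otimes I+I\otimes I\fh$. Therefore $\Pi$ induces a map
\[
\Theta\colon\wt M\longrightarrow(T/\fh T)\otimes(I/I\fh).
\]

Let $f\in\fh_j$, and write $f=\sum_ae_af_a$ with $f_a\in T_{j-1}$. Let $u=Z_{b_1}\cdots Z_{b_i}$ with $i\ge1$. By \eqref{eq:Z}, each $Z_b$ inserts one letter in a word, so every word of $u\cdot f$ has at least $j$ unprimed letters. It has exactly $j$ only if every inserted letter is primed. If such a word is to survive under $\Pi$, each insertion must take place immediately to the left of the first unprimed letter. These terms of $u\cdot f$ add up to
\[
(-1)^i\sum_ae'_{a+b_i}\cdots e'_{a+b_1}\,e_af_a .
\]
Identify $U\fk$ with $U\fh$, and write $u\mapsto u^*$ for the antipode. By linearity, for $u\in(U\fh)_i$ we get
\begin{equation}\label{eq:leading}
\Theta(u\cdot f)=\sum_{a\in C}\tau_a(u^*)\otimes e_af_a+(\text{terms whose second factor has degree}>j).
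\end{equation}

Fix $n$. By \eqref{eq:leading}, the composite of $\bigoplus_{j<n}(U\fh)_{n-j}\otimes M_j\to\wt M$ with $\Theta$ is block triangular with respect to $j$. Let $i=n-j$. By Lemma~\ref{lem:pbw}(b), the space $M_j$ embeds in
\[
(I/I\fh)_j=\bigoplus_{a\in C}e_a\,(T/T\fh)_{j-1}.
\]
The $j$-th diagonal block is thus a restriction of the direct sum, over $a\in C$, of the maps $u\mapsto\tau_a(u^*)$ tensored with the identity of $(T/T\fh)_{j-1}$. By Lemma~\ref{lem:translate}, its kernel has dimension at most
\[
i\,|C|^n\cdot\frac1{|C|}\sum_{a\in C}\frac1{\ord(2a)}=o(|C|^n),
\]
because the proportion of elements of bounded order tends to $0$. This proves the claim for the summands with $j<n$, whose image lies in $\fk\wt M$. The remaining summand $M_n$ injects into $\wt M/\fk\wt M$ by \eqref{eq:generation}.
\end{proof}

\begin{corollary}\label{cor:r}
Define $r(t)=\sum r_nt^n$ by
\begin{equation}\label{eq:r}
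m(2t)=m(t)+\frac{m(t)}{1-m(t)}+r(t).
\end{equation}
Then $r(t)$ is the density of $\fk Q$. In particular $r_n\ge0$ for all $n$.
\end{corollary}

\begin{proof}
By \eqref{eq:generation} we have $Q/\fk Q\cong M$. Now apply Proposition~\ref{prop:free}.
\end{proof}

\subsection{Bounding the remainder}

Let $W=\fk Q/\fk(\fk Q)$, and let $\omega(t)=\sum\omega_nt^n$ be its upper density. We have $\fk/[\fk,\fk]\cong M$ and $Q/\fk Q\cong M$ as $\fg$-modules. So the action of $\fk$ induces a surjection of $\fg$-modules
\begin{equation}\label{eq:W}
M\otimes M\longrightarrow W .
\end{equation}
Write $M_{>k}=\bigoplus_{n>k}M_n$ and $m_{>k}=\sum_{n>k}m_nt^n$.

\begin{proposition}\label{prop:upper}
We have $\omega\preceq r\preceq\omega/(1-m)$. If $r_n=0$ for all $n\le k+1$, then $\omega\preceq m\cdot m_{>k}$.
\end{proposition}

\begin{proof}
The space $W$ is a quotient of $\fk Q$, and a graded lift of $W$ generates $\fk Q$ over $U\fk$. This gives the first assertion.

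The $\fg$-module $M\otimes(M/M_{>k})$ has a filtration with quotients $M\otimes M_j$, for $j\le k$, on which $\fg$ acts through the first factor. Each of these is generated by $M_1\otimes M_j$. Hence
\[
M\otimes M=U\fg\cdot(M\otimes M)_{\le k+1}+M\otimes M_{>k}.
\]
Under \eqref{eq:W}, the first summand maps onto $U\fg\cdot W_{\le k+1}$. By hypothesis $W_{\le k+1}$ is negligible, and therefore so is this image.
\end{proof}

\section{Weights at most five}\label{sec:low}

\begin{theorem}\label{thm:low}
We have
\[
c_1=\frac12,\qquad c_2=\frac5{24},\qquad c_3=\frac1{12},\qquad c_4=\frac{19}{576},\qquad c_5=\frac5{384}.
\]
\end{theorem}

These are the first coefficients of $c^*(t)=1/P(t)$, where $P(t)=1-t/2+t^2/24$. Define $m^*$ and $r^*$ from $c^*$ by the formulas \eqref{eq:m} and \eqref{eq:r}. The identity $P(2t)^2+P(t)\big(P(2t)-P(t)-P(4t)\big)=t^4/192$ gives
\begin{align}
m^*(t)&=\frac{t/2-t^2/8}{P(t)}=\frac t2+\frac{t^2}8+\frac{t^3}{24}+\frac{t^4}{64}+\frac{7t^5}{1152}+\cdots,\label{eq:mstar}\\
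r^*(t)&=\frac{t^4}{192\,P(t)P(2t)}=\frac{t^4}{192}+\frac{t^5}{128}+\cdots.\label{eq:rstar}
\end{align}
Suppose that $c$ and $c^*$ agree in degrees less than $n$. Then so do $m$ and $m^*$, and so do $r$ and $r^*$. Comparing coefficients of $t^n$ in \eqref{eq:m} and \eqref{eq:r}, we find
\begin{equation}\label{eq:compare}
m_n-m_n^*=(2^n-1)(c_n-c_n^*),\qquad r_n-r_n^*=(2^n-1)(2^n-2)(c_n-c_n^*).
\end{equation}
So a rough estimate for $r_n$ gives a precise one for $c_n$. In degree four we need slightly more than Proposition~\ref{prop:upper} provides.

\begin{lemma}\label{lem:four}
If $c$ and $c^*$ agree in degrees at most $3$, then $r_4\le5/384$.
\end{lemma}

\begin{proof}
By hypothesis, $r_1=r_2=r_3=0$ and $(m_1,m_2,m_3)=(1/2,1/8,1/24)$. For a graded $\fg$-module $V$, put
\[
z(V)=\limsup\frac{\dim(V/\fg V)_4}{|C|^4}.
\]
For a graded $\wt\fg$-module, define $\wt z(V)$ in the same way from $V/\wt\fg V$, still dividing by $|C|^4$. Both quantities are subadditive in short exact sequences and do not increase under surjections.

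Since $M=U\fg\cdot M_1$, the coinvariants of $M\otimes V$ are spanned by $M_1\otimes V$. Therefore
\begin{equation}\label{eq:z}
z(M^{\otimes2})\le m_1m_3=\tfrac1{48},\qquad z(M^{\otimes3})\le2m_1^2m_2=\tfrac1{16},\qquad z(M^{\otimes4})\le m_1^4=\tfrac1{16}.
\end{equation}
The space $W_{\le3}$ is negligible, so Proposition~\ref{prop:upper} and \eqref{eq:W} give $r_4=\omega_4=z(W)\le z(M\otimes M)$. The number $r_4$ does not depend on the sequence of groups. Applying the last inequality to the groups $\wt C$, we obtain
\[
16\,r_4\le\wt z(\wt M\otimes\wt M)\le\wt z(F\otimes\wt M)+\wt z(Q\otimes F)+\wt z(Q\otimes Q).
\]
Since $F=U\fk\cdot M$, the $\fk$-coinvariants of $F\otimes V$ are a quotient of the $\fg$-module $M\otimes V$, for any $\wt\fg$-module $V$. Hence
\[
16\,r_4\le z(M\otimes F)+z(M\otimes Q)+z(Q\otimes M)+z(Q\otimes Q).
\]
The surjection $Q\to M$ has negligible kernel in degrees at most $3$, so each of the last three terms is at most $z(M^{\otimes2})$. Filter $F$ by the powers of the augmentation ideal of $U\fk$. The graded pieces are quotients of the $\fg$-modules $M,M^{\otimes2},M^{\otimes3},\dots$. So the first term is at most $z(M^{\otimes2})+z(M^{\otimes3})+z(M^{\otimes4})$. By \eqref{eq:z}, we conclude that $16\,r_4\le\frac4{48}+\frac1{16}+\frac1{16}=\frac5{24}$.
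\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:low}]
We have $c_1=m_1=1/2$ and $r_1=0$. In degree two, $m_2\le m_2^*$ by Corollary~\ref{cor:m}, and $r_2\ge0=r_2^*$ by Corollary~\ref{cor:r}. So \eqref{eq:compare} gives $c_2=c_2^*$ and $r_2=0$.

In degree three, Proposition~\ref{prop:upper} with $k=1$ gives $0\le r_3\le m_1m_2=1/16$. By \eqref{eq:compare},
\[
0\le c_3-\frac1{12}\le\frac1{42\cdot16}<\frac1{96}.
\]
Corollary~\ref{cor:denominators} forces $c_3=1/12$.

In degree four, Lemma~\ref{lem:four} gives $0\le r_4\le5/384$, so $|r_4-r_4^*|\le1/128$. Hence
\[
\Big|c_4-\frac{760}{23040}\Big|=|c_4-c_4^*|\le\frac1{210\cdot128}=\frac1{26880}<\frac1{23040}.
\]
Corollary~\ref{cor:denominators} forces $c_4=19/576$, and then $\omega_4=r_4=1/192$.

In degree five, Proposition~\ref{prop:upper} with $k=2$ gives
\begin{equation}\label{eq:r5}
0\le r_5\le\omega_5+m_1\omega_4\le m_1m_4+m_2m_3+m_1\omega_4=\frac1{128}+\frac1{192}+\frac1{384}=\frac1{64}.
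\end{equation}
So $|r_5-r_5^*|\le1/128$, and
\[
\Big|c_5-\frac{600}{46080}\Big|=|c_5-c_5^*|\le\frac1{930\cdot128}<\frac1{46080}.
\]
Corollary~\ref{cor:denominators} forces $c_5=5/384$.
\end{proof}

\begin{remark}
By the Poincar\'e--Birkhoff--Witt theorem, $\fg(C)$ has density $\log c(t)$. Theorem~\ref{thm:low} says that this density begins
\[
\frac t2+\frac{t^2}{12}+\frac{t^3}{48}+\frac{7t^4}{1152}+\frac{11t^5}{5760}.
\]
The first three terms agree with the dimensions of Goncharov's diagonal Lie algebra \cite{Gon01}. Our proof of them does not use the cohomology of congruence subgroups.
\end{remark}

\section{Growth in the weight}\label{sec:growth}

By \eqref{eq:m}, the growth of $c_w$ is governed by the positive solution of $m(t)=1$. We locate it using Section~\ref{sec:doubling}. By Theorem~\ref{thm:low} and \eqref{eq:mstar}, we may write $m=q+e$, where
\[
q(t)=\frac t2+\frac{t^2}8+\frac{t^3}{24}+\frac{t^4}{64}+\frac{7t^5}{1152}\qquad\text{and}\qquad e(t)=\sum_{n\ge6}m_nt^n .
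\]

\begin{lemma}\label{lem:below}
We have $m(1.266)<1$, and $m(t)$ converges for $|t|\le2.532$.
\end{lemma}

\begin{proof}
Proposition~\ref{prop:upper} gives $\omega\preceq m\cdot m_{>2}$. The coefficient of $t^4$ on the right is $1/48$, while $\omega_4=1/192$. So in fact $\omega\preceq m\cdot m_{>2}-t^4/64$. By \eqref{eq:r} and Proposition~\ref{prop:upper},
\begin{equation}\label{eq:majorant}
m(2t)\preceq m+\frac{m+m\cdot m_{>2}-t^4/64}{1-m}=\Phi(t,e(t)),
\end{equation}
where
\[
\Phi(t,x)=\frac{(q(t)+x)(2-t/2-t^2/8)-t^4/64}{1-q(t)-x}.
\]
The middle expression in \eqref{eq:majorant}, with $m$ replaced by $q+x$, shows that $\Phi$ has non-negative coefficients as a series in $t$ and $x$. By \eqref{eq:rstar} and \eqref{eq:r5}, the terms of $\Phi(t,0)$ of degree at most five are $q(2t)+t^5/128$. Thus
\[
G(t,x)=\Phi(t,x)-q(2t)-t^5/128
\]
also has non-negative coefficients, and $e(2t)\preceq G(t,e(t))$. The same inequality holds with $e$ replaced on both sides by any truncation $\bar e=\sum_{6\le n\le k}m_nt^n$.

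Put $s_0=0.633$ and $\eta=0.022$. Direct evaluation gives
\[
q(s_0)+\eta/64<0.380625,\qquad\Phi(s_0,\eta/64)<0.99974,\qquad0.97778<q(2s_0)<0.97779,
\]
and $s_0^5/128>0.00079$. Hence $G(s_0,\eta/64)<0.0212<\eta$.

Suppose that $\bar e(2s_0)\ge\eta$ for some truncation $\bar e$. Choose $s\in(0,s_0]$ with $\bar e(2s)=\eta$. Since $\bar e$ has no terms of degree less than six, $\bar e(s)\le\eta/64$. Then
\[
\eta=\bar e(2s)\le G(s,\bar e(s))\le G(s_0,\eta/64)<\eta,
\]
a contradiction. So $e(2s_0)\le\eta$, and $m(1.266)<0.97779+0.022<1$. It follows that the right side of \eqref{eq:majorant} converges at $t=1.266$, which gives the second claim.
\end{proof}

\begin{lemma}\label{lem:above}
We have $m(1.269)>1$.
\end{lemma}

\begin{proof}
The series $m/(1-m)$ begins $t/2+3t^2/8+7t^3/24+11t^4/48+13t^5/72$. Write \eqref{eq:r} as $m(2t)=2m+m\cdot m/(1-m)+r$. Since $r_6\ge0$, the coefficient of $t^6$ gives
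\[
62\,m_6\ge\frac12\cdot\frac{13}{72}+\frac18\cdot\frac{11}{48}+\frac1{24}\cdot\frac7{24}+\frac1{64}\cdot\frac38+\frac7{1152}\cdot\frac12=\frac{645}{4608}.
\]
So $m_6>0.00225$. For $s=0.6345$ we obtain
\[
m(s)\ge q(s)+0.00225\,s^6>0.38152,\qquad r(s)\ge\frac{s^4}{192}+\frac{s^5}{128}>0.001647 .
\]
We also have $m(s)<1$ by Lemma~\ref{lem:below}. Now \eqref{eq:r} gives
\[
m(2s)>0.38152+\frac{0.38152}{0.61848}+0.001647>1.00003.\qedhere
\]
\end{proof}

\begin{theorem}\label{thm:growth}
There are constants $\kappa>0$, $0<\theta<1$ and
\[
0.394<\gamma<0.395
\]
such that $c_w=\kappa\gamma^w\,(1+O(\theta^w))$.
\end{theorem}

\begin{proof}
By Lemmas~\ref{lem:below} and~\ref{lem:above}, there is a number $\rho\in(1.266,1.269)$ with $m(\rho)=1$. The coefficients of $m$ are non-negative and $m_1>0$. So $\rho$ is a simple zero of $1-m$, and it is the only zero with $|t|\le\rho$. By \eqref{eq:DG} we have $c_w\le2^{-w}$, so both $c$ and $m$ are holomorphic for $|t|<2$.

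It follows that $c(t)/(1-m(t))$ is meromorphic on a disc of radius greater than $\rho$, with a single pole there, which is simple and located at $\rho$. By \eqref{eq:m}, its Taylor coefficients are $2^wc_w$. Therefore
\[
2^wc_w=\frac{c(\rho)}{\rho\,m'(\rho)}\,\rho^{-w}\,(1+O(\theta^w))
\]
for some $\theta<1$. The theorem follows with $\gamma=1/(2\rho)$, which lies between $1/2.538>0.394$ and $1/2.532<0.395$.
\end{proof}

\begin{remark}
Zhao notes that the relations of weight two lower the bound \eqref{eq:DG} in every higher weight, and that the resulting bounds are often not the best \cite[Section 5]{Zhao}. Since the period map $\cH_w(p)\to\cZ_w(p)$ is surjective, Theorems~\ref{thm:low} and~\ref{thm:growth} give, unconditionally,
\[
\dim\cZ_4(p)\le\Big(\frac{19}{576}+o(1)\Big)p^4,\qquad\dim\cZ_5(p)\le\Big(\frac5{384}+o(1)\Big)p^5,
\]
and $\limsup_p\dim\cZ_w(p)/p^w\le c_w<0.395^w$ for all large $w$. No argument that is valid for motivic values can lower the constants $c_w$.
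\end{remark}

\end{document}
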